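\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbb W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Limit points of the bootstrap: The Grenander estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the almost sure behavior of the bootstrap distribution of the Grenander estimator at an interior point. Samples of size $m_n\le n$ are drawn from the empirical distribution function or from its least concave majorant. For every nondecreasing $m_n\to\infty$, the set of limit points of the bootstrap distribution is almost surely a nonrandom set, which we identify. It reduces to the correct limit law if and only if $\sum_n n^{-1}\exp(-an/m_n)<\infty$ for all $a>0$, whereas weak consistency holds if and only if $m_n=o(n)$. For $m_n=n$ the limit points include every uniform law on an interval containing the origin, and the Kolmogorov distance from the sampling distribution has lower limit $0$ and upper limit $1$. We also prove a law of the iterated logarithm for the bootstrap quantiles, with explicit constants that differ between the two schemes.
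\end{abstract}

\section{Introduction}\label{intro}

Let $X_1,X_2,\ldots$ be independent observations with distribution function $F$ and a nonincreasing density $f$ on $[0,\infty)$. Write $\F_n$ for the empirical distribution function (EDF) of the first $n$ of them, and $\tilde F_n$ for its least concave majorant. Grenander (1956) identified the nonparametric maximum likelihood estimator (NPMLE) of $f$ as the left derivative $\tilde f_n$ of $\tilde F_n$. At a point $t_0>0$ with $f'(t_0)<0$, the theorem of Prakasa Rao (1969) reads
\begin{equation}\label{chernoff}
\Delta_n:=\gamma^{-1}n^{1/3}\{\tilde f_n(t_0)-f(t_0)\}\Rightarrow 2\mathbb C,
\qquad \gamma=|\tfrac12f(t_0)f'(t_0)|^{1/3}.
\end{equation}
Here $\mathbb C$ maximizes $\W(t)-t^2$, and $\W$ is a standard two-sided Brownian motion.

Since $\gamma$ is unknown, one would like to resample. Draw $m_n$ observations from $\hat F_n=\F_n$ (the EDF scheme) or from $\hat F_n=\tilde F_n$ (the NPMLE scheme), and let $\tilde f_n^*$ be their Grenander estimator. The distribution function $H_n$ of $\Delta_n$ is then estimated by the conditional distribution function $H_n^*$ of
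\[
\Delta_n^*:=\gamma^{-1}m_n^{1/3}\{\tilde f_n^*(t_0)-\tilde f_n(t_0)\}.
\]
The factor $\gamma^{-1}$ appears in both variables and only fixes the unit.

For $m_n=n$ this does not work. Kosorok (2008) proved that the EDF scheme is inconsistent; see Abrevaya and Huang (2005) and L\'eger and MacGibbon (2006) for other cube root problems. The closest work to ours is that of Sen, Banerjee and Woodroofe (2010), hereafter SBW. Their Theorems 3.1 and 3.2 treat both schemes. They give the unconditional limit of $\Delta_n^*$, conclude inconsistency, and reduce the nonconvergence of $H_n^*$ in probability to a dependence statement, which is supported by simulation. Their Figure 3 shows bootstrap quantiles fluctuating widely along a single data sequence. SBW also prove weak consistency of the EDF scheme for $m_n=o(n)$ [see also Lee and Pun (2006)], and of the NPMLE scheme for $m_n=o(n(\log n)^{-3/2})$ under global conditions on $f$. Consistent modifications of the bootstrap are developed by Cattaneo, Jansson and Nagasawa (2020, 2024).

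Here we describe what $H_n^*$ does along almost every data sequence, for both schemes and all resample sizes. The answer depends on $(m_n)$ through the single number
\begin{equation}\label{cdef}
c=\inf\Bigl\{a>0:\ \sum_n n^{-1}e^{-an/m_n}<\infty\Bigr\}\in[0,\infty],
\end{equation}
which equals $\lim m_n\log\log n/n$ whenever this limit exists. Theorem \ref{main} shows that the limit points of $H_n^*$ form, almost surely, a nonrandom set $\cK_c$. For finite $c$ it is the image of a Strassen ball. For $c=\infty$, and in particular for $m_n=n$, it is as large as the form of the problem allows: the parabola in \eqref{chernoff} may be replaced by an arbitrary drift (an arbitrary concave drift for the NPMLE scheme).

Theorem \ref{lil} gives the exact size of the fluctuations that SBW observed. If $m_n=n$ and $Q_n^*(\alpha)$ is the conditional $\alpha$-quantile of $\tilde f_n^*(t_0)-\tilde f_n(t_0)$, then almost surely
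\[
\limsup_{n\to\infty}\Bigl(\frac n{\log\log n}\Bigr)^{1/3}Q_n^*(\alpha)
=|24f(t_0)f'(t_0)|^{1/3}\times
\begin{cases}1&\text{for the EDF scheme},\\ \alpha&\text{for the NPMLE scheme}.\end{cases}
\]
We also obtain necessary and sufficient conditions for consistency. Either scheme is strongly consistent if and only if $c=0$, and weakly consistent if and only if $m_n=o(n)$. When a condition fails, $H_n^*$ has no limit at all in the corresponding sense. In particular, the step that SBW left to simulation is not needed.

Several of the ideas have precedents. The decomposition of the local bootstrap process and the use of the Hungarian embedding follow SBW, and the switching relation is due to Groeneboom (1985). D\"umbgen, Wellner and Wolff (2016) proved that $\limsup\Delta_n/(\log\log n)^{1/3}=12^{1/3}$ a.s. They used the local versions of Strassen's theorem of Mason (1988) and Deheuvels and Mason (1994), and their energy computation reappears below. The threshold $n/\log\log n$ is known for the bootstrap of means and of extremes; see Arcones and Gin\'e (1989) and Deheuvels, Mason and Shorack (1993). Random limits of bootstrap distributions go back to Athreya (1987).

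Section \ref{prelim} sets up the approximations. The limit points and the quantiles are treated in Section \ref{limits}, and consistency in Section \ref{consistency}. Section \ref{discussion} comments on the results. One part of the proof of Theorem \ref{main} is placed in the Appendix.

\section{Uniform approximations}\label{prelim}

We assume throughout that $f$ is differentiable at $t_0$ with $f'(t_0)<0$; no further smoothness is needed. As in SBW, $m=m_n$ is a nondecreasing sequence of integers with $m_n\le n$ and $m_n\to\infty$. Put $f_0=f(t_0)>0$, $b=|f'(t_0)|/2$ and $p(t)=-t^2$. The letter $C$ denotes constants that may change from line to line.

For $e:\R\to\R$ let $\|e\|=\sup_t|e(t)|/(1+|t|)$; the usual supremum norm is written $\|\cdot\|_\infty$. Let $\cE$ be the separable Banach space of continuous $e$ with $e(0)=0$ and $e(t)=o(|t|)$ as $|t|\to\infty$. For $\phi\in\cE$ put $I(\phi)=\frac12\int\dot\phi^2$, with $I(\phi)=\infty$ unless $\phi$ is absolutely continuous. For $a<\infty$, the ball $\cB_a=\{I\le a\}$ is compact in $\cE$.

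We use the following standard facts about $\W$ as a Gaussian element of $\cE$; see Bogachev (1998). Every ball centered at $0$ has positive probability. For symmetric Borel sets $A$, the Cameron--Martin formula gives
\begin{equation}\label{CM}
P(\W\in\phi+A)\ge e^{-I(\phi)}P(\W\in A).
\end{equation}
For closed $A$, Schilder's theorem gives
\begin{equation}\label{schilder}
\limsup_{v\downarrow0}v\log P(\sqrt v\,\W\in A)\le-\inf_AI .
\end{equation}
Finally, let
\[
\Lambda(w)=\sup_{s\ne t}\frac{|w(s)-w(t)|}{\{|s-t|(1+|s|+|t|)\}^{1/3}} .
\]
The $\frac13$-H\"older constant of $\W$ on $[-2^j,2^j]$ has mean $C2^{j/6}$, so $\Lambda(\W)<\infty$ a.s. By Fernique's theorem,
\begin{equation}\label{fernique}
E\exp\{\varepsilon\Lambda(\W)^2\}<\infty\quad\text{for some }\varepsilon>0 .
\end{equation}

\subsection{Slopes of concave majorants}

Let $g:\R\to[-\infty,\infty)$ be upper semicontinuous, finite near $0$ and dominated by an affine function. Write $Lg$ for its least concave majorant, $D(g)$ for the left derivative of $Lg$ at $0$, and $S(g)$ for the closed interval between the right and left derivatives of $Lg$ at $0$. Call $g$ \emph{regular} if $S(g)$ is a single point.

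If $Lg(0)>g(0)$, then $Lg$ is affine near $0$. Hence
\begin{equation}\label{kink}
g\text{ not regular}\ \Longrightarrow\ g(t)\le g(0)+dt\quad\text{for all }t\in\R,\ d\in S(g).
\end{equation}
By the local law of the iterated logarithm, it follows that $\W+h$ is a.s.\ regular whenever $h(t)-h(0)=O(\sqrt t)$ as $t\downarrow0$.

Put
\[
M_\pm(g,x)=\sup_{\pm t\ge0}\{g(t)-xt\},\qquad \Gamma(g,x)=M_+(g,x)-M_-(g,x).
\]
Suppose that $g(t)-xt\to-\infty$ as $|t|\to\infty$. Then $x\in S(g)$ exactly when $0$ lies in the convex hull of the maximizers of $g(t)-xt$. This gives the switching relation:
\begin{equation}\label{switch}
\Gamma(g,x)>0,\ =0,\ <0\quad\text{according as $x$ lies left of, in, or right of }S(g).
\end{equation}
For example, $\sup_{t\ge0}\{\W(t)-xt\}$ is exponential with rate $2x$ for $x>0$. Comparing two independent exponential variables shows that, for $a'<a$,
\begin{equation}\label{unif}
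D(\W+h)\text{ is uniform on }[a',a]\quad\text{if }h(t)=\min(at,a't).
\end{equation}

For $0<k\le\infty$, write $g_n\to_kg$ if the following three conditions hold:
\begin{itemize}
\item $g$ is finite and continuous, and $g(t)/|t|\to-k$ as $|t|\to\infty$;
\item $g_n\to g$ uniformly on compacts;
\item for each $A<k$ there is a $T$ such that $g_n(t)\le-A|t|$ for $|t|\ge T$ and all large $n$.
\end{itemize}

\begin{lemma}\label{cont}
Suppose that $g_n\to_kg$.

\textup{(i)} $Lg_n\to_kLg$ and $\dist(D(g_n),S(g))\to0$.

\textup{(ii)} If $e\in\cE$ and $\|e_n-e\|\to0$, then $g_n+e_n\to_kg+e$.

\textup{(iii)} If $\|\zeta_n-\W\|\to0$ in probability and $\W+g$ is a.s.\ regular, then $D(g_n+\zeta_n)\to D(g+\W)$ in probability.
\end{lemma}

\begin{proof}
For $|x|<k$, the supremum $g_n^\sharp(x)=\sup_t\{g_n(t)-xt\}$ may be restricted to a fixed compact set, so it converges to $g^\sharp(x)$. The bound $Lg_n(t)\le xt+g_n^\sharp(x)$ gives the tail condition for $Lg_n$. It also gives
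\[
\limsup_n Lg_n(t)\le\inf_{|x|<k}\{xt+g^\sharp(x)\}=Lg(t).
\]
Since $Lg(t)$ is the supremum of the values at $t$ of chords of $g$, we have $\liminf Lg_n(t)\ge Lg(t)$. Pointwise convergence of concave functions is locally uniform, and limits of supergradients are supergradients. This proves (i). Part (ii) is immediate, and (iii) follows from (i) and (ii) along almost surely convergent subsequences.
\end{proof}

\subsection{Approximation of the local processes}

For real $\nu\ge1$ and a function $G$, put
\[
r_\nu=\Bigl(\frac{f_0}{b^2\nu}\Bigr)^{1/3},\qquad
[G]_\nu(t)=\frac{G(t_0+r_\nu t)-G(t_0)}{br_\nu^2}.
\]
Let $p_\nu(t)=[F]_\nu(t)-f_0t/(br_\nu)$ for $t\ge-t_0/r_\nu$, and $p_\nu(t)=-\infty$ otherwise. This function is concave, and $p_\nu'(t)\to-2t$ uniformly on compacts as $\nu\to\infty$. Hence $p_\nu\to_\infty p$. Let
\[
\xi_{n,\nu}=[\F_n-F]_\nu,\qquad g_{n,\nu}=p_\nu+\xi_{n,\nu}.
\]
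Since $br_\nu=\gamma\nu^{-1/3}$, we have $D(g_{n,\nu})=(\nu/n)^{1/3}\Delta_n$. When $\nu=m_n$ we write $\xi_n$, $g_n$ and $d_n=D(g_n)$.

The two schemes are treated together by setting
\[
\hat g=g\quad\text{(EDF scheme)},\qquad \hat g=Lg-Lg(0)\quad\text{(NPMLE scheme)}.
\]
Let $\F_n^*$ be the EDF of the bootstrap sample and $\zeta_n^*=[\F_n^*-\hat F_n]_m$. Then
\begin{equation}\label{rep}
\Delta_n^*=D(\hat g_n+\zeta_n^*)-d_n .
\end{equation}
Conditional probability given the data is denoted by $P^*$.

\begin{prop}\label{approx}
The data can be constructed together with independent two-sided standard Brownian motions $B_1,B_2,\ldots$ so that the following holds. Put $V_n=B_1+\cdots+B_n$ and
\[
\eta_{n,\nu}(t)=\frac{V_n(f_0r_\nu t)}{nbr_\nu^2},
\]
a process distributed as $\sqrt{\nu/n}\,\W$.

\textup{(i)} For any nonrandom $1\le\nu_n\le n$, $\|\xi_{n,\nu_n}-\eta_{n,\nu_n}\|=O(n^{-1/10})$ a.s.

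\textup{(ii)} For almost every data sequence, $\zeta_n^*$ can be coupled with a standard Brownian motion $\W$ so that $\|\zeta_n^*-\W\|=O_{P^*}(m^{-1/21})$.
\end{prop}

\begin{proof}
By Koml\'os, Major and Tusn\'ady (1975), the EDFs $\mathbb U_n$ of an i.i.d.\ uniform sequence can be constructed together with independent Brownian motions $\beta_i$ so that
\[
\sup_{0\le u\le1}\Bigl|n\{\mathbb U_n(u)-u\}-\sum_{i\le n}\{\beta_i(u)-u\beta_i(1)\}\Bigr|=O(\log^2n)\quad\text{a.s.}
\]
Take $\F_n=\mathbb U_n\circ F$, extend the $\beta_i$ to $\R$, and put $B_i(v)=\beta_i(F(t_0)+v)-\beta_i(F(t_0))$. With $\tau_\nu(t)=\{F(t_0+r_\nu t)-F(t_0)\}/(f_0r_\nu)$ we get, uniformly in $t$,
\begin{equation}\label{expand}
\xi_{n,\nu}(t)=\eta_{n,\nu}(\tau_\nu(t))-\frac{f_0\tau_\nu(t)}{nbr_\nu}\sum_{i\le n}\beta_i(1)+O\Bigl(\frac{\nu^{2/3}\log^2n}n\Bigr).
\end{equation}
The assumptions on $f$ give $|\tau_\nu(t)|\le C|t|$ and $|\tau_\nu(t)-t|\le C\nu^{-1/3}t^2$ for all $t$. So the last two terms in \eqref{expand} have norm $O(n^{-1/7})$ a.s.

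By the definition of $\Lambda$, if $|\tau(t)|\le C(1+|t|)$ and $|\tau(t)-t|\le\delta(1+|t|)^2$, then
\begin{equation}\label{timechange}
\|w\circ\tau-w\|\le C\Lambda(w)\delta^{1/3}.
\end{equation}
By \eqref{fernique} and the Borel--Cantelli lemma,
\begin{equation}\label{Lam}
\Lambda(\eta_{n,\nu_n})=O\bigl(\sqrt{\nu_n\log n/n}\,\bigr)\quad\text{a.s.}
\end{equation}
Removing the time change in \eqref{expand} therefore costs $O(n^{-1/9}\sqrt{\log n})$, which proves (i).

For (ii), take an independent copy of the construction. Put $\F_n^*=\mathbb U_m\circ\hat F_n$, and center the Brownian motions at $\hat F_n(t_0)$. Then \eqref{expand} holds for $\zeta_n^*$, with $m$ in place of both $n$ and $\nu$, a standard Brownian motion in place of $\eta_{n,\nu}$, and the time change
\[
\tau(t)=\{\hat F_n(t_0+r_mt)-\hat F_n(t_0)\}/(f_0r_m).
\]
Marshall's inequality $\|\tilde F_n-F\|_\infty\le\|\F_n-F\|_\infty$ and the law of the iterated logarithm for $\F_n$ give
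\[
\|\tau-\tau_m\|_\infty=O\bigl(m^{1/3}\sqrt{\log\log n/n}\,\bigr)=O(m^{-1/7})\quad\text{a.s.}
\]
Now apply \eqref{timechange} with $\delta=O(m^{-1/7})$.
\end{proof}

Only the conditional law of $\zeta_n^*$ matters, so we may use the same $\W$ for all $n$. Note also that (i) with $\nu_n=n$ and Lemma \ref{cont} give \eqref{chernoff} under our assumptions. Its limit is the law $H_0$ of $D(\W+p)$, which is continuous and symmetric.

\subsection{Limit points of $\xi_n$}

The next lemma allows both the scale and the target to change with $n$.

\begin{lemma}\label{visit}
Let $Y_n(t)=x_nV_n(y_nt)$, with positive constants $x_n,y_n$, be distributed as $\sqrt{v_n}\,\W$, where $v_n\le1$. Let $\phi_n\in\cE$ be nonrandom. If
\[
\sum_nn^{-1}\exp\{-(1+\delta)I(\phi_n)/v_n\}=\infty
\]
for some $\delta>0$, then $\liminf\|Y_n-\phi_n\|=0$ a.s.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Take $\theta$ so large that $1-1/\theta\ge1/(1+\delta)$ and $P(\|\W\|<\varepsilon\sqrt\theta)\ge\frac12$. Let $\pi_n$ be the exponential factor in the series. Maximize $\pi_n$ over each block $[\theta^i,\theta^{i+1})$ and keep either the even or the odd blocks. This gives $n_j\ge\theta n_{j-1}$ with $\sum\pi_{n_j}=\infty$.

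Write $Y_{n_j}=Y_j'+Y_j''$, where $Y_j''$ is the contribution of $B_1,\ldots,B_{n_{j-1}}$. The events $A_j=\{\|Y_j'-\phi_{n_j}\|<\varepsilon\}$ are independent, and $P(A_j)\ge\pi_{n_j}P(\|\W\|<\varepsilon)$ by \eqref{CM}. The event $\{\|Y_j''\|<\varepsilon\}$ is independent of $A_j$ and has probability at least $\frac12$. Its intersection $E_j$ with $A_j$ therefore satisfies $\sum P(E_j)=\infty$, and for $i\ne j$
\[
P(E_i\cap E_j)\le P(A_i)P(A_j)\le4P(E_i)P(E_j).
\]
By the lemma of Kochen and Stone (1964), infinitely many $E_j$ occur with probability at least $\frac14$. The event $\{\|Y_n-\phi_n\|<2\varepsilon\text{ infinitely often}\}$ is invariant under finite permutations of the $B_i$. By the Hewitt--Savage law it has probability one.
\end{proof}

\begin{prop}\label{strassen}
Let $1\le\nu_n\le n$ be nondecreasing, and define $c$ by \eqref{cdef} with $\nu_n$ in place of $m_n$. Almost surely:

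\textup{(i)} every $\phi\in\cE$ with $I(\phi)\le c$ and $I(\phi)<\infty$ is a limit point of $\xi_{n,\nu_n}$ in the norm $\|\cdot\|$;

\textup{(ii)} if $c<\infty$, then $\dist(\xi_{n,\nu_n},\cB_c)\to0$.
\end{prop}

\begin{proof}
By Proposition \ref{approx} we may replace $\xi$ by $\eta$. Lemma \ref{visit} proves (i) for a fixed $\phi$ with $I(\phi)<c$ or $\phi=0$. A countable dense set of such $\phi$ suffices, since the set of limit points is closed.

For (ii), note first that $\nu_n/n\to0$. Indeed, by monotonicity, the terms of the series with indices in $[n,2n]$ add up to at least $\frac12e^{-2an/\nu_n}$.

Fix $\varepsilon>0$, $\theta>1$ and $a>\theta^3c$. Put $n_j=\lfloor\theta^j\rfloor$, $\sigma_j=\nu_{n_j}$ and $Y_{j,n}=(n/n_j)\eta_{n,\sigma_j}$. For fixed $j$, the $Y_{j,n}$ are partial sums of independent symmetric elements of $\cE$. The set $A=\{\phi:\dist(\phi,\cB_a)<\varepsilon\}$ is the open unit ball of an equivalent norm. L\'evy's maximal inequality and \eqref{schilder} give, for large $j$,
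\[
P(Y_{j,n}\notin A\text{ for some }n\le n_j)\le2P\bigl(\sqrt{\sigma_j/n_j}\,\W\notin A\bigr)\le\exp\{-an_j/(\theta\sigma_j)\}.
\]
For $n_j<n\le n_{j+1}$ and large $j$ we have $n/\nu_n\le\theta^2n_j/\sigma_j$. The last bound is therefore at most
\[
C\sum_{n_j<n\le n_{j+1}}n^{-1}\exp(-a\theta^{-3}n/\nu_n),
\]
which is summable in $j$. So, almost surely, $Y_{j,n}\in A$ for all $n\le n_j$ and all large $j$.

For $n_{j-1}<n\le n_j$,
\[
\eta_{n,\nu_n}(t)=\frac{n_j}n\,u^{-2}Y_{j,n}(ut),\qquad u=(\sigma_j/\nu_n)^{1/3}\ge1,\quad \frac{n_j}n\le\theta .
\]
For $u\ge1$, the map $\phi\mapsto u^{-2}\phi(u\,\cdot)$ increases neither $\|\cdot\|$ nor $I$. Hence $\dist(\eta_{n,\nu_n},\cB_{\theta^2a})\le\theta\varepsilon$ eventually. Let $\varepsilon\downarrow0$, $\theta\downarrow1$ and $a\downarrow c$.
\end{proof}

\section{Almost sure nonconvergence of the bootstrap}\label{limits}

\subsection{Generalities}

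Bootstrap mass can escape to infinity. We therefore regard $H_n^*$ as an element of the compact metrizable space $\cP$ of probability laws on $[-\infty,\infty]$, with the weak topology. For $e\in\cE$ and $d\in\R$, put
\[
H_{e,d}=\text{the law of }D(\W+\hat g)-d,\qquad g=p+e .
\]
Call $e$ \emph{admissible} if $\W+\hat g$ is a.s.\ regular. Every $e$ with $I(e)<\infty$ is admissible. By Lemma \ref{cont}, the map $(e,d)\mapsto H_{e,d}$ is continuous at each point with $e$ admissible. The same lemma, with \eqref{rep} and Proposition \ref{approx}(ii), gives the following.

\begin{cor}\label{transfer}
Almost surely, the following holds along every subsequence. If $\|\xi_n-e\|\to0$ with $e$ admissible, then $\dist(d_n,S(p+e))\to0$. If moreover $d_n\to d$, then $H_n^*\to H_{e,d}$.
\end{cor}

For $0\le c<\infty$ define
\[
\cK_c=\{H_{\phi,d}:\ I(\phi)\le c,\ d\in S(p+\phi)\}.
\]
This is a compact set of laws on $\R$, and $\cK_0=\{H_0\}$.

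Next let $\mathcal H$ be the class of functions $h$ that are Lipschitz on some interval $[-T,T]$ with $T>0$, equal $-\infty$ outside it, and satisfy $h(0)=0$ and $0\in S(h)$. For the NPMLE scheme, require also that $h$ be concave. Define
\[
\cK_\infty=\text{the closure in $\cP$ of }\{\text{laws of }D(\W+h):\ h\in\mathcal H\}.
\]

\begin{remark}
Some members of $\cK_\infty$ can be read off from \eqref{switch}. Restricting $p$ to $[-T,T]$ and letting $T\to\infty$ gives $H_0$. Doing the same with the function in \eqref{unif} gives the uniform law on every interval containing $0$. So $\cK_\infty$ also contains the point masses at $0$ and at $\pm\infty$. For the EDF scheme, take $h(t)=K|t|$ on $[-T,T]$ and let $K\to\infty$. This gives the law of $\{\W(T)-\W(-T)\}/(2T)$, and hence every centered normal law.
\end{remark}

\subsection{The limit points of $H_n^*$}

\begin{theorem}\label{main}
Let $c$ be given by \eqref{cdef}. For either scheme, with probability one, the set of limit points of $(H_n^*)$ in $\cP$ is exactly $\cK_c$.
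\end{theorem}

\begin{proof}
We work on the almost sure event of Proposition \ref{strassen}, with $\nu_n=m_n$, and of Corollary \ref{transfer}. Let $\mathcal A$ be the set of limit points; it is closed.

We show first that
\begin{equation}\label{lower}
H_{\phi,d}\in\mathcal A\quad\text{if }I(\phi)\le c,\ I(\phi)<\infty\text{ and }d\in S(p+\phi).
\end{equation}
If $g=p+\phi$ is regular, this follows from Proposition \ref{strassen}(i) and Corollary \ref{transfer}. Otherwise $\phi\ne0$, and $g(t)\le dt$ for all $t$ by \eqref{kink}. For $0<\theta<1$ we then have $p(t)+\theta\phi(t)\le\theta dt$. By continuity we may replace $(\phi,d)$ by $(\theta\phi,\theta d)$, and so assume that $I(\phi)<c$ and $g(t)\le dt$.

Let $\chi_\varepsilon$ equal $0$ on $[-\varepsilon,\varepsilon]$, equal $1$ outside $[-2\varepsilon,2\varepsilon]$, and be linear in between. Put $u(t)=g(t)-dt$, and define $\phi_\varepsilon$ by
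\[
p(t)+\phi_\varepsilon(t)=dt+\chi_\varepsilon(t)u(t).
\]
This function is at most $dt$, with equality near $0$. So it is regular, with slope $d$. On $[-2\varepsilon,2\varepsilon]$ we have $u^2\le2\varepsilon\int_{-2\varepsilon}^{2\varepsilon}\dot u^2$, and therefore
\[
I(\phi_\varepsilon-\phi)\le C\int_{-2\varepsilon}^{2\varepsilon}\dot u^2\to0 .
\]
Thus $I(\phi_\varepsilon)<c$ and $H_{\phi_\varepsilon,d}\in\mathcal A$ for small $\varepsilon$. Letting $\varepsilon\to0$ proves \eqref{lower}.

Suppose $c<\infty$. By Proposition \ref{strassen}(ii), every subsequence has a further subsequence along which $\xi_n\to\phi\in\cB_c$ and $d_n\to d\in S(p+\phi)$. Along it, $H_n^*\to H_{\phi,d}$. Together with \eqref{lower}, this gives $\mathcal A=\cK_c$.

Suppose $c=\infty$, and let $h\in\mathcal H$. Extend $h$ from $[-T,T]$ to a continuous function $h_j$ on $\R$ with
\[
h_j'(t)=-\sgn(t)\max(j,2|t|),\qquad |t|>T.
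\]
Then $I(h_j-p)<\infty$ and $0\in S(h_j)$. If $h$ is concave, so is $h_j$ for large $j$. By \eqref{lower}, the law of $D(\W+h_j)$ belongs to $\mathcal A$ for large $j$. For every $x$ we have $M_\pm(\W+h_j,x)\to M_\pm(\W+h,x)$, and $\W+h$ is a.s.\ regular. So \eqref{switch} gives $D(\W+h_j)\to D(\W+h)$ a.s. Hence $\cK_\infty\subset\mathcal A$. The reverse inclusion is Proposition \ref{upper} in the Appendix.
\end{proof}

\subsection{Oscillation of the bootstrap quantiles}

For $0<\alpha<1$ let $q_n^*(\alpha)=\inf\{x:H_n^*(x)\ge\alpha\}$. When $c=\infty$, Theorem \ref{main} shows that these quantiles are unbounded. We now find their exact order of growth.

\begin{theorem}\label{lil}
Suppose that $\lambda_n:=(m_n\log\log n/n)^{1/3}\to\infty$, as is the case for $m_n=n$. Let $\kappa=48^{1/3}$. With probability one, for all $0<\alpha<1$,
\begin{align*}
\limsup_{n\to\infty}\frac{q_n^*(\alpha)}{\lambda_n}&=\kappa,&
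\liminf_{n\to\infty}\frac{q_n^*(\alpha)}{\lambda_n}&=-\kappa&&\text{for the EDF scheme},\\
\limsup_{n\to\infty}\frac{q_n^*(\alpha)}{\lambda_n}&=\alpha\kappa,&
\liminf_{n\to\infty}\frac{q_n^*(\alpha)}{\lambda_n}&=-(1-\alpha)\kappa&&\text{for the NPMLE scheme}.
\end{align*}
\end{theorem}

The formula in Section \ref{intro} follows, since $Q_n^*=\gamma m^{-1/3}q_n^*$ and $\gamma\kappa=|24f(t_0)f'(t_0)|^{1/3}$.

\begin{proof}
We treat the upper limits. The lower limits follow from the same argument with the time axis reversed, which replaces $\Delta_n^*$ by $-\Delta_n^*$.

Write $\lambda=\lambda_n$ and $N=n/\log\log n$, so that $\lambda^3=m/N$. Two scales are involved. On the coarse scale we use $G_n=g_{n,N}$, which satisfies $g_n(t)=\lambda^2G_n(t/\lambda)$. On the fine scale we use the transformation
\[
\check g(s)=\lambda g(s/\lambda^2).
\]
It divides slopes by $\lambda$, preserves the law of $\W$, and satisfies $\|\check e\|\le\lambda\|e\|$. Since $\lambda^3\le\log\log n$ and $m\ge N$ eventually, the errors in Proposition \ref{approx} still tend to zero after this transformation.

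\emph{Upper bound.} The constant \eqref{cdef} for the sequence $N$ equals $1$. By Proposition \ref{strassen}(ii), it suffices to consider subsequences along which $G_n\to_\infty G=p+\phi$ with $I(\phi)\le1$. Let $S(G)=[y_1,y_2]$. We claim that
\begin{equation}\label{width}
y_2-y_1\le\kappa .
\end{equation}
If $y_1<y_2$, then \eqref{kink} gives $\phi(-s)\le s^2-y_2s$ for $s\ge0$. If also $y_2>0$, then
\[
\int_0^{y_2/2}(y_2-2s)\dot\phi(-s)\,ds=-2\int_0^{y_2/2}\phi(-s)\,ds\ge\frac{y_2^3}6 .
\]
Since $\int_0^{y_2/2}(y_2-2s)^2ds=y_2^3/6$, the Cauchy--Schwarz inequality gives $\frac12\int_{-\infty}^0\dot\phi^2\ge y_2^3/12$. In the same way, $\frac12\int_0^\infty\dot\phi^2\ge|y_1|^3/12$ if $y_1<0$. Thus $(y_2^+)^3+(y_1^-)^3\le12$, and so $y_2-y_1\le2\cdot6^{1/3}=\kappa$.

By \eqref{rep},
\[
\Delta_n^*/\lambda=D(\hat G_n+e_n)-D(G_n),\qquad e_n(t)=\lambda^{-2}\zeta_n^*(\lambda t).
\]
Here $\|e_n\|\le\|\zeta_n^*\|/\lambda\to0$ in $P^*$-probability. By Lemma \ref{cont}, the distance of each of the two slopes from $S(G)$ tends to zero. So $P^*(|\Delta_n^*|\le\kappa'\lambda)\to1$ for every $\kappa'>\kappa$. This is the upper bound for the EDF scheme.

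For the NPMLE scheme, write
\[
\Delta_n^*/\lambda=D(u_n+\check\zeta_n^*),\qquad u_n(s)=\lambda^3\hat G_n(s/\lambda^3)-D(G_n)s .
\]
The function $u_n$ is concave and nonpositive, and $u_n(0)=0$. Fix $\kappa'>\kappa$. By \eqref{width} we can choose $\varepsilon>0$ with $\hat G(-\varepsilon)/(-\varepsilon)-y_1<\kappa'$. Since $\hat G_n\to\hat G$ and $\liminf D(G_n)\ge y_1$, concavity gives $u_n(s)\ge\kappa's$ on $[-\varepsilon\lambda^3,0]$ for large $n$. For $0<x<\kappa'$ it follows that
\[
\Gamma(u_n+\check\zeta_n^*,x)\le\sup_{s\ge0}\{\check\zeta_n^*(s)-xs\}
-\sup_{-\varepsilon\lambda^3\le s\le0}\{\check\zeta_n^*(s)+(\kappa'-x)s\}.
\]
The two suprema converge jointly in law to independent exponential variables, with rates $2x$ and $2(\kappa'-x)$. By \eqref{switch}, $\liminf H_n^*(\lambda x)\ge x/\kappa'$. Hence $\limsup q_n^*(\alpha)/\lambda\le\alpha\kappa'$.

\emph{Lower bound.} Fix $0<k<\kappa/2$, $\varepsilon>0$ and $K\ge k$, and put
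\[
\psi(s)=\begin{cases}-ks,&s\ge-\varepsilon,\\ \max\{k\varepsilon+K(s+\varepsilon),\ ks-K\},&s<-\varepsilon.\end{cases}
\]
This function is Lipschitz, and there is an $R$ with $\psi'(s)=-k\sgn s$ for $|s|>R$. Also $\psi(s)\le-ks$, with equality near $0$. So $\psi$ is regular and $D(\psi)=-k$.

We show that $\psi$ is almost surely a limit point of $\check g_n=\check p_m+\check\xi_n$. Note that $\check p_m'(s)=p_N'(s/\lambda^3)$. Define $\phi_n\in\cE$ by
\[
\dot\phi_n(s)=\begin{cases}\psi'(s)-\check p_m'(s),&|s|\le R,\\ -\sgn(s)\,(k-|\check p_m'(s)|)^+,&|s|>R,\end{cases}
\]
with $\dot\phi_n=0$ where $\check p_m=-\infty$. Then $\check p_m+\phi_n\le\psi$, with equality on any given compact set for large $n$. Hence $\check p_m+\phi_n\to_k\psi$. Since $p_N'$ is monotone and converges to $-2t$,
\[
I(\phi_n)=O(1)+\frac{\lambda^3}2\int\{(k-|p_N'(t)|)^+\}^2dt=\lambda^3\{k^3/6+o(1)\}.
\]
The process $\check\eta_{n,m}$ has the form required in Lemma \ref{visit}, with $v_n=m/n$, and
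\[
I(\phi_n)/v_n=\{k^3/6+o(1)\}\log\log n .
\]
Since $k^3<6$, the series in that lemma diverges for small $\delta$. So almost surely there is a subsequence along which $\|\check\xi_n-\phi_n\|\to0$, and hence $\check g_n\to_k\psi$. Along it, Lemma \ref{cont} shows that conditionally
\begin{equation}\label{fine}
\Delta_n^*/\lambda\Rightarrow D(\W+\hat\psi)+k .
\end{equation}
We may assume this for all rational choices of $k$, $\varepsilon$ and $K$.

For the NPMLE scheme take $K=k$. Then $\psi$ is concave, so $\hat\psi=\psi$, and $\psi(s)\to-k|s|$ uniformly as $\varepsilon\to0$. By \eqref{unif} and Lemma \ref{cont}, the law on the right of \eqref{fine} tends to the uniform law on $[0,2k]$. Hence $\limsup q_n^*(\alpha)/\lambda\ge2k\alpha$.

For the EDF scheme fix $|x|<k$. The variable $M_+(\W+\psi,x)$ is a.s.\ positive and does not depend on $\varepsilon$ or $K$. As $K\to\infty$,
\[
M_-(\W+\psi,x)\to\sup_{-\varepsilon\le s\le0}\{\W(s)-(k+x)s\},
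\]
and the right side tends to $0$ with $\varepsilon$. By \eqref{switch}, $P\{D(\W+\psi)>x\}$ can be made arbitrarily close to one. Hence $\limsup q_n^*(\alpha)/\lambda\ge2k$.

In both cases, let $k\uparrow\kappa/2$.
\end{proof}

\section{Consistent resample sizes}\label{consistency}

The bootstrap is weakly consistent if $\|H_n^*-H_n\|_\infty\to0$ in probability, and strongly consistent if this holds almost surely. Since $\|H_n-H_0\|_\infty\to0$, we may replace $H_n$ by $H_0$. To prove that conditions are necessary, we must be able to tell the laws $H_{e,d}$ apart.

\subsection{Recovering the centering}

For a distribution function $H$ put
\[
\Psi(H)=\lim_{x\to\infty}\bigl[\{-12\log(1-H(x))\}^{1/3}-x\bigr]
\]
when the limit exists. The next lemma shows that the cubic tail of Chernoff's distribution [Groeneboom (1989)] is stable, to order $o(x^2)$, under sublinear changes of the drift.

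\begin{lemma}\label{tail}
For either scheme, $\Psi(H_{e,d})=d$ for all $e\in\cE$ and $d\in\R$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, there is a $C_\varepsilon$ with $|e(t)|\le C_\varepsilon+\varepsilon|t|$. So $g=p+e$ is dominated by the concave function $C_\varepsilon+\varepsilon^2/4-\{(|t|-\varepsilon/2)^+\}^2$. It follows that $\hat g-p\in\cE$ for both schemes. It is therefore enough to prove that, for every $e\in\cE$,
\begin{equation}\label{cubic}
\log P\{D(\W+p+e)>x\}=-x^3/12+o(x^2)\qquad(x\to\infty).
\end{equation}
We have
\[
\Gamma(\W+p,x+\varepsilon)-2C_\varepsilon\le\Gamma(\W+p+e,x)\le\Gamma(\W+p,x-\varepsilon)+2C_\varepsilon .
\]
By \eqref{switch}, and since $\varepsilon$ is arbitrary, \eqref{cubic} follows once we show that, for each fixed $y\in\R$,
\begin{equation}\label{cubic2}
\log P(M_+-M_->y)=-x^3/12+O(x),\qquad M_\pm=M_\pm(\W+p,x).
\end{equation}

The variables $M_+$ and $M_-$ are independent. The first is dominated by an exponential variable with rate $2x$, so $Ee^{xM_+}\le2$. With $w(s)=\W(-s)$,
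\[
xM_-\ge2\int_0^{x/2}\{w(s)-s^2+xs\}\,ds=2\int_0^{x/2}w(s)\,ds+\frac{x^3}6 .
\]
The Gaussian term has variance $x^3/6$, so $Ee^{-xM_-}\le e^{-x^3/12}$. Markov's inequality now gives the upper bound in \eqref{cubic2}.

For the lower bound, evaluation at $t=1/x$ shows that $P(M_+>|y|+1)\ge e^{-O(x)}$. Let $\phi(s)=s^2-xs$ on $[0,x/2]$, with $\phi$ constant outside this interval. Then $I(\phi)=x^3/12$. Consider the symmetric set
\[
A=\bigl\{v:\ |v(s)|\le1+\{(s-x/2)^+\}^2\text{ for all }s\ge0\bigr\}.
\]
If $w\in\phi+A$, then $M_-\le1$. By independence of increments,
\[
P(w\in A)\ge P\Bigl(\sup_{[0,x/2]}|w|\le\tfrac12\Bigr)\,P\bigl(|w(s)|\le\tfrac12+s^2\text{ for all }s\ge0\bigr)\ge e^{-O(x)}.
\]
So \eqref{CM} gives $P(M_-\le1)\ge e^{-x^3/12-O(x)}$, which completes the proof of \eqref{cubic2}.
\end{proof}

\subsection{Strong consistency}

\begin{theorem}\label{strong}
Either scheme is strongly consistent if and only if
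\begin{equation}\label{test}
\sum_nn^{-1}e^{-an/m_n}<\infty\quad\text{for all }a>0,
\end{equation}
that is, if and only if $c=0$. If \eqref{test} fails, then almost surely $H_n^*$ has no limit. In all cases, almost surely,
\[
\liminf_{n\to\infty}\|H_n^*-H_n\|_\infty=0,\qquad
\limsup_{n\to\infty}\|H_n^*-H_n\|_\infty=\max_{H\in\cK_c}\|H-H_0\|_\infty .
\]
The maximum is $0$ if $c=0$, lies in $(0,1)$ if $0<c<\infty$, and is $1$ if $c=\infty$.
\end{theorem}

\begin{proof}
Since $H_0$ is continuous, $H\mapsto\|H-H_0\|_\infty$ is continuous on $\cP$. The two displayed limits follow from Theorem \ref{main}, because $H_0\in\cK_c$. This settles the case $c=0$.

Let $c>0$ and $0<d\le\min(1,\sqrt c)$. Take $\phi(t)=dt$ on $[-1,1]$, with $\phi$ constant outside this interval. Then $I(\phi)=d^2\le c$. Also $p(t)+\phi(t)\le dt$, so $d\in S(p+\phi)$. By \eqref{lower}, $H_{\phi,d}$ is a limit point of $H_n^*$. By Lemma \ref{tail} it differs from $H_0$. So $H_n^*$ has no limit, and the maximum is positive.

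Lemma \ref{tail} and symmetry give $0<H_0(x)<1$ for all $x$. Hence $\|H-H_0\|_\infty<1$ for every law $H$ on $\R$, and the maximum is less than one for $c<\infty$. Finally, $\cK_\infty$ contains the point mass at $+\infty$.
\end{proof}

\begin{remark}
The condition $m_n\log\log n/n\to0$ implies \eqref{test}, and is equivalent to it when the ratio has a limit. In general the series is needed. For instance, let $n_j=2^{2^j}$ and $m_n=\lfloor n_j/j\rfloor$ for $n_j\le n<n_{j+1}$. Then \eqref{test} holds, although the ratio has upper limit $\log2$.
\end{remark}

\subsection{Weak consistency}

\begin{theorem}\label{weak}
\textup{(i)} Suppose that $m_n/n\to v$, possibly along a subsequence. Let $B$ be a standard two-sided Brownian motion and $d=D(p+\sqrt vB)$. Then, for either scheme,
\[
\bigl((m_n/n)^{1/3}\Delta_n,\ H_n^*\bigr)\Rightarrow\bigl(d,\ H_{\sqrt vB,d}\bigr)\quad\text{in }\R\times\cP .
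\]
The first coordinate of the limit is $\Psi$ of the second.

\textup{(ii)} Either scheme is weakly consistent if and only if $m_n/n\to0$. Otherwise $H_n^*$ has no limit in probability, random or not.
\end{theorem}

\begin{proof}
(i) For $w\in\cE$ put $d(w)=D(p+\sqrt vw)$ and $\Phi(w)=(d(w),H_{\sqrt vw,d(w)})$. Almost surely, $p+\sqrt vB$ is regular and $\sqrt vB$ is admissible. Admissibility holds for the NPMLE scheme because concave functions are locally Lipschitz. It holds for the EDF scheme by Fubini's theorem, because $\W+\sqrt vB$ is a Brownian motion.

Given $\varepsilon>0$, choose a compact set $A\subset\cE$ of paths with these two properties, such that $P(B\in A)>1-\varepsilon$. The map $\Phi$ is continuous on $A$. Let $w_n=\sqrt{n/m}\,\eta_{n,m}$, which has the law of $B$. Proposition \ref{approx}(i), Corollary \ref{transfer} and compactness show that, almost surely, the distance between $(d_n,H_n^*)$ and $\Phi(w_n)$ tends to zero along the indices with $w_n\in A$. So this distance tends to zero in probability. Since $d_n=(m/n)^{1/3}\Delta_n$, the convergence follows. The last assertion is Lemma \ref{tail}.

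(ii) If $m_n/n\to0$, then (i) gives $H_n^*\to H_0$ in probability. Otherwise, apply (i) along a subsequence with $v>0$. Then $d$ is distributed as $2v^{1/3}\mathbb C$, and it is a function of $H_{\sqrt vB,d}$. So the limiting law of $H_n^*$ has no atoms. On the other hand, as SBW observed, a limit in probability would be a.s.\ constant by the Hewitt--Savage law.
\end{proof}

\section{Discussion}\label{discussion}

The results divide the resample sizes into three ranges. Below $n/\log\log n$, in the sense of \eqref{test}, both schemes are strongly consistent. When \eqref{test} fails but $m_n=o(n)$, they are weakly consistent and yet diverge along almost every data sequence. When $m_n$ is of order $n$, they diverge in probability as well. In that range the limiting bootstrap distribution determines the limiting estimation error, whereas consistency would make the two independent. For the NPMLE scheme, Theorem \ref{weak} also removes the global conditions and the logarithmic factor from Theorem 4.4 of SBW.

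Although the two schemes are consistent for the same resample sizes, they fail differently. The extreme behavior in Theorem \ref{lil} occurs when $\tilde f_n$ drops by about $\gamma\kappa(\log\log n/n)^{1/3}$ very close to $t_0$. The NPMLE bootstrap then spreads its mass uniformly over the gap, which explains the factor $\alpha$. The EDF bootstrap also responds to the shape of $\F_n$ below its majorant, and it can place almost all of its mass at the far end of the gap.

We have no closed form for the maximum in Theorem \ref{strong} when $0<c<\infty$. The proofs rely on the independence of the limiting noise on the two sides of $t_0$, so they do not cover multidimensional cube root problems.

\appendix
\section{Appendix}

\begin{prop}\label{upper}
For either scheme, almost surely every limit point of $H_n^*$ belongs to $\cK_\infty$.
\end{prop}

\begin{proof}
Write $\ell=\log n$ and $\eta_n=\eta_{n,m}$. Since $\|w\|\le\Lambda(w)$ on $\cE$, Proposition \ref{approx} and \eqref{Lam} give
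\[
\|\xi_n\|=O\bigl(\sqrt{m\ell/n}+n^{-1/10}\bigr)\quad\text{a.s.}
\]
Along indices with $m\le\sqrt n$ we thus have $\xi_n\to0$, and $H_n^*\to H_0\in\cK_\infty$. From now on assume $m>\sqrt n$, and let $n$ be large. We construct $h_n\in\mathcal H$ such that, almost surely,
\begin{equation}\label{goal}
H_n^*(x)-P^*\{D(\W+h_n)\le x\}\to0\quad\text{for every }x\in\R .
\end{equation}
This will prove the proposition.

\emph{Localization.} Let $T=\ell^2$. There is a $\delta>0$ such that $-2t^2\le p_m(t)\le-t^2/2$ for $|t|\le\delta/r_m$. By concavity, $p_m(t)\le-\frac12|t|\min(|t|,\delta/r_m)$ for all $t$. Since $\|\xi_n\|\le\ell$ and $Tr_m\to0$, it follows that
\[
Lg_n(t)\le yt+\ell+\tfrac12(|y|+\ell)^2\quad\text{for all }t\in\R,\ |y|\le T .
\]
Taking $y=\pm T$, and using $Lg_n(0)\ge0$, we get
\begin{equation}\label{far}
\hat g_n(t)\le Lg_n(t)\le-T|t|/3\quad\text{for }|t|\ge T .
\end{equation}
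Taking $y=0$, and using $Lg_n\ge g_n$, we get $|Lg_n|=O(\ell^2)$ on $[-2\ell,2\ell]$. So the slopes of $Lg_n$ on $[-\ell,\ell]$, including $d_n$, are $O(\ell)$.

\emph{Choice of $h_n$.} Let $u_n(t)=\hat g_n(t)-d_nt$. Then $0\in S(u_n)$ and $\Delta_n^*=D(u_n+\zeta_n^*)$. We put $h_n=-\infty$ outside $[-T,T]$.

For the NPMLE scheme, let $h_n=u_n$ on $[-T,T]$. For the EDF scheme, note that by \eqref{switch} $u_n$ has maximizers $t_-\le0\le t_+$. They lie in $[-T,T]$ by \eqref{far}. Let $h_n$ be the linear interpolant of $u_n$ at $t_\pm$, $\pm T$ and the multiples of $1/n$ in $[-T,T]$. It is maximal at $t_\pm$, so $0\in S(h_n)$.

In both cases $h_n\in\mathcal H$. On $[-T,T]$, the slopes of $p_m$ are $O(T)$, the oscillation of $\eta_n$ is controlled by \eqref{Lam}, and $|\xi_n-\eta_n|=O(Tn^{-1/10})$. Hence
\begin{align}
h_n(t)&=u_n(t)+O(n^{-1/11}),&&|t|\le T,\label{h1}\\
h_n(t)&=\sigma\eta_n(t)+O(\ell t+n^{-1/11}),&&0\le t\le1,\label{h2}
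\end{align}
uniformly in $t$, where $\sigma=1$ for the EDF scheme and $\sigma=0$ for the NPMLE scheme.

Fix $x$ and put $\rho=n^{-1/50}$. With $P^*$-probability tending to one, $\|\zeta_n^*\|\le\ell$. By \eqref{far}, the suprema $M_\pm(u_n+\zeta_n^*,x)$ are then attained in $[-T,T]$. On that interval, $|\zeta_n^*-\W|=O_{P^*}(Tn^{-1/42})$ by Proposition \ref{approx}(ii). With \eqref{h1}, this gives
\[
P^*\{|\Gamma(u_n+\zeta_n^*,x)-\Gamma(\W+h_n,x)|\le\rho\}\to1 .
\]
By \eqref{switch}, \eqref{goal} will follow from
\begin{equation}\label{anti}
P^*\{|\Gamma(\W+h_n,x)|\le\rho\}\to0 .
\end{equation}

\emph{Proof of \eqref{anti}.} Let $U(t)=\W(t)+h_n(t)-xt$. Given the data, $\sup_{t\ge\rho}U(t)-\sup_{t\le0}U(t)$ is the sum of $\W(\rho)$ and an independent variable. It therefore lies in $[-\rho,\rho]$ with probability at most $\sqrt\rho$. So it is enough to show that
\begin{equation}\label{notzero}
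P^*\Bigl\{\sup_{t\ge\rho}U(t)>\sup_{0\le t\le\rho}U(t)\Bigr\}\to1 .
\end{equation}
By \eqref{h2} and \eqref{Lam}, $\sup_{[0,\rho]}U\le\ell\rho^{1/3}$ with $P^*$-probability tending to one.

Consider the points $t_j=4^{-j}\rho^{1/4}$ for $1\le j\le J$, where $J$ is the largest integer with $t_J\ge\rho^{1/2}$. Then $J$ is of exact order $\ell$, and uniformly in $j$,
\begin{equation}\label{small}
\ell\rho^{1/3}+\ell t_j+n^{-1/11}=o(\sqrt{t_j}).
\end{equation}
For a standard Brownian motion $w$, the variables $z_j=w(t_j)/\sqrt{t_j}$ have covariances $2^{-|i-j|}$. The eigenvalues of this matrix are at most $3$, so $E\exp(\sum z_j^2/12)\le2^{J/2}$. For a sufficiently large constant $K$, we get
\[
P\Bigl(\sum_{j\le J}z_j^2>K^2J/2\Bigr)\le2^{J/2}e^{-K^2J/24}\le n^{-2}.
\]
Apply this to $w=\sqrt{n/m}\,\eta_n$ and use the Borel--Cantelli lemma. Almost surely, for all large $n$, the set
\[
\mathcal J_n=\{j\le J:\ |\eta_n(t_j)|\le K\sqrt{t_j}\}
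\]
has at least $J/2$ elements.

Given the data, the events $\{\W(t_j)\ge(K+1)\sqrt{t_j}\}$, $j\in\mathcal J_n$, have a common positive probability that does not depend on $n$. Their indicators have covariances at most $2^{-|i-j|}$, because the maximal correlation of a bivariate normal pair is the absolute value of its correlation (Gebelein's inequality). By Chebyshev's inequality, at least one of these events occurs with $P^*$-probability $1-O(1/J)$. For such a $j$, \eqref{h2} and \eqref{small} give
\[
U(t_j)\ge\tfrac12\sqrt{t_j}>\ell\rho^{1/3}.
\]
This proves \eqref{notzero}. None of the exceptional null sets depends on $x$, so the proof is complete.
\end{proof}

\end{document}
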